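\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{Testing Cluster Structure of Graphs by Counting Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Peng and Sohler (STOC 2015) proved that time $\frac{\sqrt n}{\phi^2}(k\log n/\eps)^{O(1)}$ suffices to distinguish $(k,\phi)$-clusterable graphs of maximum degree $d$ from graphs that are $\eps$-far from $(k,\phi^*)$-clusterable, where $\phi^*=c'_{d,k}\phi^2\eps^4/\log n$. We give a short combinatorial proof of this theorem, without random walks, eigenvalues or distribution testing. We show that for $d\ge3$, every graph with at most $\eps n/3$ connected components is $\eps$-close to a graph of conductance $\Omega(\eps/d)$. It is therefore enough to search for $k+1$ small components. The resulting tester has one-sided error, allows $\phi^*$ to be as large as $\Omega(\eps/d)$, and makes $O(dk/\eps^2)$ queries, independently of $n$. In particular, the $\Omega(\sqrt n)$ lower bound for testing expansion does not extend to this range of parameters.
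\end{abstract}

%=====================================================================
\section{Introduction}

Graph clustering asks for a division of a network into a few well-connected groups of vertices. When the network is too large to be read, one would like to learn from a small part of it whether such a division exists. Czumaj, Peng and Sohler \cite{CPS15} gave the first sublinear time algorithm for this task. The purpose of this paper is to give an elementary proof of their theorem.

The setting is \emph{property testing} in the bounded degree model of Goldreich and Ron \cite{GR02}. The input is a simple graph $G=(V,E)$ with $n$ vertices and maximum degree at most $d$. An algorithm knows $n$ and $d$, and a \emph{query} $(v,i)$ reveals the $i$th neighbor of $v$, or that there is none. We call $G$ \emph{$\eps$-close} to a property if at most $\eps dn$ edge insertions and deletions turn it into a graph of maximum degree at most $d$ with that property, and \emph{$\eps$-far} from it otherwise.

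Clusters are measured by conductance. Write $e_G(S,V\setminus S)$ for the number of edges leaving a nonempty set $S\subseteq V$, and let
\[
  \phi_G(S)=\frac{e_G(S,V\setminus S)}{d|S|}\,,
  \qquad
  \phi(G)=\min_{0<|S|\le n/2}\phi_G(S)\,.
\]
As in \cite{CPS15}, a graph with one vertex has conductance $1/d$. The \emph{inner conductance} of $S$ is the conductance $\phi(G[S])$ of the subgraph it induces, and its \emph{outer conductance} is $\phi_G(S)$.

\subsection{Our results}

We first recall the definition and the main theorem of \cite{CPS15}.

\begin{definition}[\cite{CPS15}]
A graph is \emph{$(k,\phi_{in},\phi_{out})$-clusterable} if its vertex set is the disjoint union of at most $k$ nonempty sets, called \emph{clusters}, each with inner conductance at least $\phi_{in}$ and outer conductance at most $\phi_{out}$. Given $\eps$, it is \emph{$(k,\phi)$-clusterable} if it is $(k,\phi,c_{d,k}\eps^4\phi^2)$-clusterable.
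\end{definition}

Here $c_{d,k}>0$ is a constant depending on $d$ and $k$. Our proof works whatever its value is.

\begin{theorem}[{\cite[Theorem 1.2]{CPS15}}]
\label{thm:cps}
For a suitable constant $c'_{d,k}>0$ depending only on $d$ and $k$, the following holds whenever $\phi^*\le c'_{d,k}\frac{\phi^2\eps^4}{\log n}$. Some algorithm with running time $\frac{\sqrt n}{\phi^2}(k\log n/\eps)^{O(1)}$, given a graph $G$ of maximum degree at most $d$, accepts with probability at least $\frac23$ if $G$ is $(k,\phi)$-clusterable, and rejects with probability at least $\frac23$ if $G$ is $\eps$-far from $(k,\phi^*)$-clusterable.
\end{theorem}

We derive it from a stronger statement.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ and an algorithm that, given $d\ge3$, $k\ge1$, $0<\eps\le1$ and a graph $G$ of maximum degree at most $d$,
\begin{itemize}
\item always accepts if $G$ has at most $k$ connected components, and
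\item rejects with probability at least $\frac23$ if $G$ is $\eps$-far from $(k,c\eps/d,0)$-clusterable.
\end{itemize}
It makes $O(dk/\eps^2)$ queries, and its running time is bounded by a polynomial in $k/\eps$ that depends on neither $n$ nor $d$.
\end{theorem}

The proof in \cite{CPS15} also assumes $d\ge3$. The degenerate case $d\le2$ of Theorem~\ref{thm:cps} takes a few lines and is included in Appendix~\ref{app:two}.

\subsection{Comparison with testing expansion and the role of the gap}
\label{sec:gap}

For $k=1$ the problem is that of testing expansion, for which Goldreich and Ron \cite{GR02} proved a lower bound of $\Omega(\sqrt n)$ queries. This does not contradict Theorem~\ref{thm:main}. The lower bound is for distinguishing a random $3$-regular graph from the disjoint union of two such graphs on $n/2$ vertices each. The union needs at least $\phi^*dn/2$ new edges to reach conductance $\phi^*$, so it must be rejected when $\phi^*>2\eps$. In Theorem~\ref{thm:cps}, however, $\phi^*$ is much smaller than $\eps$. For large $n$ the union is then $\eps$-close to having conductance $\phi^*$, and a tester may accept it.

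Consequently, the assertion in \cite{CPS15} that the running time in Theorem~\ref{thm:cps} is nearly optimal does not hold for the problem as stated there. On the other hand, the same lower bound shows that $c\eps/d$ in Theorem~\ref{thm:main} cannot be replaced by any number above $2\eps$. For fixed $d$, our threshold is thus best possible up to a constant factor.

The algorithm of \cite{CPS15} does more than Theorem~\ref{thm:cps} claims: it also rejects graphs that split into $k+1$ large sets of very small outer conductance, even if they are $\eps$-close to clusterable. Our algorithm does not solve this different problem, which is called \textsc{PartitionTesting} in \cite{CKKMP18} and does require $\Omega(\sqrt n)$ queries.

\subsection{Our techniques}

A clusterable graph has at most $k$ components. We show that a graph that is far from clusterable has $\Omega(\eps n)$ of them. Indeed, a graph with few components has a spanning forest with $O(\eps dn)$ trees of size $O(1/\eps)$. Each tree, even a single vertex, has room for three more edges within the degree bound. We can therefore join the trees in the pattern of an expander of degree $3$, and this alone gives conductance $\Omega(\eps/d)$. Since the edges outside the forest are not needed for expansion, we may delete any of them that are in the way.

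Two ingredients come from earlier work. The algorithm is the connectivity tester of Goldreich and Ron \cite{GR02}, run until it finds $k+1$ components. Cutting a graph into small connected pieces, and bounding a cut by counting the pieces that it splits and those that it contains, follows Krivelevich, Reichman and Samotij \cite[Section 3]{KRS15}. Theirs is the closest earlier argument: they prove that adding about $\eps n$ random edges to a connected graph gives vertex expansion $\Omega(\eps/(d^3\log n))$. We add a version that preserves the degree bound and loses no logarithm, and the observation that this settles the testing problem.

\subsection{Other related work}

The proof in \cite{CPS15} builds on the random walk testers for expansion \cite{GR00,CS10,KS11,NS10}. Its completeness part uses the higher-order Cheeger inequality, and its implementation uses $\ell_2$ testers for distributions. Its soundness part rests on a structural lemma \cite[Lemma 4.5]{CPS15}, which finds $k+1$ large sets with sparse cuts by means of a graph repair with a long case analysis, followed by two iterative constructions. Chiplunkar et al.\ \cite{CKKMP18}, and Silwal and Tidor \cite{ST18} for $k=2$, removed the factor $\log n$ from the gap at the price of a larger power of $n$ in the query complexity. They estimate eigenvalues of a Gram matrix of random walk distributions, and both still invoke that structural lemma. We need none of these tools. The only result we quote in our proof is the existence of expanders of degree $3$, which is also used in \cite[Section 5.3]{CPS15}.

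That a few new edges can improve every connected graph was exploited by Parnas and Ron \cite{PR02} in testing the diameter. Recent work applies random walks to testing whether all components of a graph expand \cite{DG25,Mel26} and whether a graph contains a large induced expander \cite{PS26}.

\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes conventions and Section~\ref{sec:alg} describes the tester. Section~\ref{sec:analysis} derives both theorems from one lemma, which is proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} concludes, and the appendix covers two routine points.

%=====================================================================
\section{Preliminaries}
\label{sec:pre}

Throughout, $0<\eps,\phi\le1$. In Theorem~\ref{thm:cps} we have $n\ge2$ and logarithms are to base $2$. Making a query, sampling a vertex and comparing two vertex names each take unit time. All conductances, including those of subgraphs, are normalized by the same number $d$, so adding edges to a graph never lowers its conductance. Except in Appendix~\ref{app:two}, we assume $d\ge3$.

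We use the existence of expanders in the following standard form (see \cite{Bol88} and Appendix~\ref{app:exp}).

\begin{fact}
\label{fact:exp}
There is a constant $0<\gamma\le1$ such that for every $N\ge1$, some simple graph $X$ on $[N]=\{1,\dots,N\}$ has maximum degree at most $3$ and satisfies $e_X(I,[N]\setminus I)\ge\gamma|I|$ for all $I\subseteq[N]$ with $|I|\le N/2$.
\end{fact}

We will prove Theorem~\ref{thm:main} with $c=\gamma/40$, and we write
\[
  \phi_0=\frac{\gamma\eps}{40d}\,.
\]

%=====================================================================
\section{The algorithm}
\label{sec:alg}

Call a connected component \emph{small} if it has at most $6/\eps$ vertices.

\begin{center}
\begin{tabular}{|p{0.9\textwidth}|}
\hline
\textbf{$k$-Component-Test}$(G,k,\eps)$\\
\hline
\begin{enumerate}
\item If $n\le12k/\eps$, read all of $G$. Accept if it has at most $k$ components, and reject otherwise.
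\item Choose $s=\lceil36(k+1)/\eps\rceil$ independent uniformly random vertices.
\item Run a breadth-first search from each of them, and abandon it once it has seen more than $6/\eps$ vertices. A search that is not abandoned has found a small component.
\item Reject if at least $k+1$ distinct small components were found, and accept otherwise.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

%=====================================================================
\section{Analysis of $k$-Component-Test}
\label{sec:analysis}

\subsection{Key properties}

The analysis rests on the following lemma, which we prove in Section~\ref{sec:proofs}.

\begin{lemma}
\label{lem:repair}
Let $G$ have $n$ vertices, maximum degree at most $d$, and at most $\eps dn/9$ components. Then $G$ is $\eps$-close to having conductance at least $\phi_0$.
\end{lemma}

It implies that the graphs we have to reject have many components.

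\begin{lemma}
\label{lem:far}
If $G$ is $\eps$-far from $(k,\phi_0,0)$-clusterable, then $G$ has more than $\max\{k,\eps n/3\}$ components.
\end{lemma}

\begin{proof}
If $G$ has at most $\eps n/3\le\eps dn/9$ components, then by Lemma~\ref{lem:repair} it is $\eps$-close to $(k,\phi_0,0)$-clusterable, with $V$ as the only cluster.

If $G$ has at most $k$ components, we take them as the clusters. A component $C$ with $|C|<9/(\eps d)$, being connected, already has inner conductance at least $1/(d|C|)>\eps/9\ge\phi_0$. For every other component $C$, Lemma~\ref{lem:repair} applies to $G[C]$ and gives inner conductance at least $\phi_0$ after at most $\eps d|C|$ changes inside $C$. All outer conductances remain $0$, so again $G$ is $\eps$-close to $(k,\phi_0,0)$-clusterable.
\end{proof}

\subsection{Proof of main results --- Theorems \ref{thm:cps} and \ref{thm:main}}

\subsubsection{Completeness --- accepting graphs with at most $k$ components}

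The algorithm rejects only after it has seen $k+1$ distinct components. Hence it always accepts a graph with at most $k$ components.

\subsubsection{Soundness --- rejecting graphs $\eps$-far from $(k,\phi_0,0)$-clusterable}

By Lemma~\ref{lem:far}, such a graph has more than $k$ components, so it is rejected in Step~1 if $n\le12k/\eps$. Assume now that $k<\eps n/12$. By the same lemma there are more than $\eps n/3$ components. At most $\eps n/6$ of them have more than $6/\eps$ vertices, so more than $\eps n/6$ are small.

Imagine that the sampling goes on until $k+1$ small components have been found. As long as at most $k$ have been found, more than $\eps n/6-k>\eps n/12$ remain, and the next sample lies in one of them with probability at least $\eps/12$. The expected number of samples is therefore at most $12(k+1)/\eps\le s/3$. By Markov's inequality, $s$ samples suffice with probability at least $\frac23$.

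\subsubsection{Running time}

An exploration that sees at most $t$ vertices of a simple graph makes at most $t\cdot\min\{d,t\}$ queries. Step~1 is one exploration with $t=O(k/\eps)$, and Step~3 consists of $O(k/\eps)$ explorations with $t=O(1/\eps)$. Thus the number of queries is $O(dk/\eps^2)$, and it is also $O(k^2/\eps^3)$ regardless of $d$. We keep the vertices seen in balanced search trees and name each small component by its least vertex. The running time then exceeds the number of queries by a factor $O(\log(2k/\eps))$. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:cps}]
Let $d\ge3$, set $c'_{d,k}=\gamma/(40d)$, and run \textbf{$k$-Component-Test}, whose running time is within the required bound. In a $(k,\phi)$-clusterable graph each cluster induces a connected subgraph, because $\phi>0$. Such a graph has at most $k$ components and is accepted. Further, $\phi^*\le c'_{d,k}\phi^2\eps^4/\log n\le\phi_0$, so every $(k,\phi_0,0)$-clusterable graph is $(k,\phi^*)$-clusterable. A graph that is $\eps$-far from $(k,\phi^*)$-clusterable is thus $\eps$-far from $(k,\phi_0,0)$-clusterable, and is rejected with probability at least $\frac23$. For $d\le2$ see Appendix~\ref{app:two}.
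\end{proof}

%=====================================================================
\section{Proof of the central property (Lemma \ref{lem:repair})}
\label{sec:proofs}

\subsection{Partitioning into small trees}

We begin with a standard way of cutting up a spanning tree (cf.\ \cite[Section 3]{KRS15}).

\begin{lemma}
\label{lem:forest}
Let $G$ have $n$ vertices, maximum degree at most $d$, and $r$ components. For every integer $m\ge1$, $G$ has a spanning forest with at most $r+n/m$ trees, each on at most $1+d(m-1)$ vertices.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of each component. While this tree has at least $m$ vertices, choose a deepest vertex $v$ whose subtree has at least $m$ vertices, and detach that subtree. Each of the at most $d$ children of $v$ has a subtree on at most $m-1$ vertices, so the detached tree has at most $1+d(m-1)$ vertices. At most $n/m$ trees are detached in total, and each component leaves at most one further tree, which has fewer than $m$ vertices.
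\end{proof}

\subsection{Joining the trees by an expander}

\begin{lemma}
\label{lem:join}
Let $F$ be a forest on $V$ of maximum degree at most $d$, consisting of $N$ trees with at most $L$ vertices each. There is a set $M$ of at most $3N/2$ additional edges such that $F+M$ has maximum degree at most $d$ and $\phi(F+M)\ge\frac{\gamma}{4dL}$.
\end{lemma}

\begin{proof}
The case $|V|=1$ is trivial, so let $|V|\ge2$. Let $T_1,\dots,T_N$ be the trees and let $X$ be the graph from Fact~\ref{fact:exp}. Since $d\ge3$, a tree $T_i$ on $t$ vertices satisfies
\[
  \sum_{v\in T_i}\bigl(d-\deg_F(v)\bigr)=dt-2(t-1)\ge t+2\ge3\,.
\]
As $X$ has maximum degree at most $3$, we can add one edge between $T_i$ and $T_j$ for every edge $\{i,j\}$ of $X$ without raising any degree above $d$. Let $M$ consist of these at most $3N/2$ edges.

Fix $S\subseteq V$ with $0<|S|\le|V|/2$. Let $b_F$ and $b_M$ be the numbers of edges of $F$ and of $M$ that leave $S$, and put $b=b_F+b_M$. One of the sets $S$ and $V\setminus S$ contains at most $N/2$ whole trees. Call it $U$, and note that $|S|\le|U|$. Let
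\[
  I=\{i: T_i\text{ lies inside }U\}\,,\qquad
  J=\{j: T_j\text{ meets both }U\text{ and }V\setminus U\}\,.
\]
Each tree $T_j$ with $j\in J$ contains an edge of the cut, so $|J|\le b_F$. Since $|I|\le N/2$, at least $\gamma|I|$ edges of $X$ leave $I$. At most $3|J|$ of them end in $J$. Each of the others corresponds to an edge of $M$ from a tree inside $U$ to a tree disjoint from $U$, and that edge is in the cut. Hence $\gamma|I|\le3|J|+b_M\le3b$, and
\[
  |S|\le|U|\le L\,(|I|+|J|)\le L\Bigl(\frac{3b}{\gamma}+b\Bigr)\le\frac{4Lb}{\gamma}\,.
\]
Thus $\phi_{F+M}(S)=\frac{b}{d|S|}\ge\frac{\gamma}{4dL}$.
\end{proof}

\subsection{Restoring the degree bound: Proof of Lemma \ref{lem:repair}}

Apply Lemma~\ref{lem:forest} with $m=\lceil9/(\eps d)\rceil$. We obtain a spanning forest $F$ of $G$ with $N\le2\eps dn/9$ trees, each on at most $1+9/\eps\le10/\eps$ vertices. Lemma~\ref{lem:join} gives a set $M$ of at most $\eps dn/3$ edges such that $F+M$ has maximum degree at most $d$ and $\phi(F+M)\ge\phi_0$.

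Insert into $G$ the edges of $M$ that it does not already have. Then, while some vertex has degree above $d$, delete an edge at that vertex that is not in $F+M$. Such an edge exists because $F+M$ obeys the degree bound. The total excess $\sum_v\max\{0,\deg(v)-d\}$ is at most $2|M|$ after the insertions, and every deletion lowers it. Altogether we change at most $3|M|\le\eps dn$ edges. The final graph has maximum degree at most $d$ and contains $F+M$, so its conductance is at least $\phi_0$. \qed

%=====================================================================
\section{Conclusion}
\label{sec:conclusion}

When the rejection threshold $\phi^*$ is at most a small multiple of $\eps/d$, testing cluster structure reduces to counting components. This range contains that of Theorem~\ref{thm:cps}. By Section~\ref{sec:gap}, counting components no longer suffices once $\phi^*>2\eps$. We have not determined where between these two values the transition lies when $d$ is large.

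%=====================================================================
%=====================================================================
\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{On expanders of every order: Fact \ref{fact:exp}}
\label{app:exp}

By \cite{Bol88}, there are a constant $\gamma_0>0$ and an integer $N_0\ge1$ such that for every even $N\ge N_0$, some simple $3$-regular graph on $N$ vertices has at least $\gamma_0|I|$ edges leaving each set $I$ of at most $N/2$ vertices. For odd $N>N_0$, take this graph on $N-1$ vertices and subdivide one edge by a new vertex $w$. Two edges leave $\{w\}$. For any other set $I$ with $|I|\le N/2$, the set $I'=I\setminus\{w\}$ satisfies $|I|/2\le|I'|\le(N-1)/2$, and each original edge leaving $I'$ gives its own edge leaving $I$. For $N\le N_0$, take a path. Fact~\ref{fact:exp} follows with $\gamma=\min\{\gamma_0/2,1/N_0\}$.

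\section{On degree at most two: the remaining case of Theorem \ref{thm:cps}}
\label{app:two}

Let $d\le2$. A connected graph on $t\ge2$ vertices is then a path or a cycle, and a set of $\lfloor t/2\rfloor$ consecutive vertices shows that its conductance is at most $1/\lfloor t/2\rfloor\le3/t$. Hence a $(k,\phi)$-clusterable graph has at most $3k/\phi$ vertices.

The tester rejects if $n>3k/\phi$. Otherwise it reads the graph in time $O(k/\phi)$ and accepts exactly when there are at most $k$ components. Every $(k,\phi)$-clusterable graph is accepted. Conversely, the components of an accepted graph have outer conductance $0$ and inner conductance at least $1/(dn)\ge\phi/(6k)$. With $c'_{d,k}=1/(6k)$, every accepted graph is therefore itself $(k,\phi^*)$-clusterable.

\end{document}
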